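\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{unThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{unDef}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Qr}{\overline{\mathbb Q}^r}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RSp}{\mathrm{RSp}}
\newcommand{\Rk}{\mathrm{Rk}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
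\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\title[The real spectrum and rankings of curves]{Real spectrum compactifications of character varieties and rankings of closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic metric on a closed surface ranks the closed curves by length. We prove that the real spectrum compactification of Teichm\"uller space is the space of coarsest limits of these rankings. The same holds for the Hitchin components of $\PGL_n(\R)$ and for spaces of strictly convex projective structures on closed manifolds of dimension at least three. This describes all boundary points, and the topology, with no reference to fields or valuations. For any finitely generated group and any absolutely simple adjoint target group, a Zariski dense boundary point is determined by its ranking up to an automorphism of the target. For $\PSL_2(\R)$, rankings separate the points in the fibers of Jaeck's map to the oriented Gromov equivariant compactification, over every tree other than a line.
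\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finitely generated group and $G$ a simple real algebraic group. The conjugacy classes of reductive representations $\G\to G$ form a semialgebraic set $\Xi(\G,G)$. We are mainly interested in the following unions $Y$ of connected components of $\Xi(\G,\PGL_n(\R))$.
\begin{itemize}
\item[(A)] The Hitchin component of a closed orientable surface of genus at least two. For $n=2$ this is Teichm\"uller space.
\item[(B)] The set of holonomies of properly convex projective structures on a closed manifold of dimension $n-1\geq 3$ with Gromov hyperbolic fundamental group.
\end{itemize}
The real spectrum compactification $Y^\RSp$ was introduced for Teichm\"uller space by Brumfiel \cite{Br}, and developed in general by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. Its boundary points are classes of representations over non-Archimedean real closed fields.

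The problem of interpreting these points geometrically was raised by Wienhard \cite{Wi}; see the introduction of \cite{Ja}. For the spaces (B) it is posed in the introduction of \cite{BIPP}. A boundary point determines a projective length function \cite{Br,BIPP}. For $\PSL_2(\R)$, Jaeck \cite{Ja} showed that it also determines an oriented $\R$-tree in the sense of Wolff \cite{Wo}. These invariants give continuous surjections onto other compactifications, but they lose information. We show that an elementary invariant loses none: the order in which the lengths of the closed curves come.

\begin{unThm}[Theorem \ref{thm:main}]
For $Y$ as in \textup{(A)} or \textup{(B)}, the real spectrum compactification $Y^\RSp$ is canonically homeomorphic to the space $Y^\Rk$ of coarsest limits of rankings of closed curves by length.
\end{unThm}

We first define $Y^\Rk$, and then describe the results on which the theorem rests.

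\subsection{The ranking compactification}

Lift $g\in\PGL_n(\R)$ to a matrix of determinant $\pm1$, let $\lambda_1\geq\dots\geq\lambda_n$ be the moduli of its eigenvalues, and put $\ell_j(g)=\log(\lambda_1\cdots\lambda_j)$. Each \emph{labelled curve}
\[
c=(\gamma,j)\in\cC:=\G\times\{1,\dots,n-1\}
\]
has a length function $\ell_c([\rho])=\ell_j(\rho(\gamma))$ on $Y$. On Teichm\"uller space there is only one label, and $\ell_c$ is half the hyperbolic length of $\gamma$.

\begin{unDef}[Definition \ref{def:ranking}]
The \emph{ranking} of $y\in Y$ is the relation on $\cC$ given by $c\prec_y d$ if $\ell_c(y)<\ell_d(y)$. A \emph{limit ranking} is a pointwise limit of such relations. It is \emph{coarsest} if it contains no other limit ranking. The space $Y^\Rk$ is the set of coarsest limit rankings, with the topology generated by the sets $\{c\prec d\}$.
\end{unDef}

As an illustration of the theorem, take a divergent sequence of hyperbolic surfaces along which the comparison of any two curves eventually stabilizes. The sequence then converges in the real spectrum, and the outcomes of the comparisons determine its limit. They determine, for instance, which curves keep a bounded length, and the value to which each of these lengths converges.

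Theorem \ref{thm:main} also gives coordinates. Let $L$ be a suitable finite sum of length functions. Thurston's compactification, and its analogue in higher rank, use the functions $\ell_c/L$. We show that $Y^\RSp$ is the closure of $Y$ in the coordinates
\[
\sgn(\ell_c-\ell_d)\,|\ell_c-\ell_d|^{1/L},\qquad c,d\in\cC .
\]
So the real spectrum records exactly the signs and the exponential decay rates of differences of lengths.

\subsection{From length inequalities to polynomial inequalities}

A point of the real spectrum is a consistent choice of signs for all polynomials in the traces, whereas a ranking compares only two curves at a time. On Teichm\"uller space $\cT$ the passage from one to the other can be made uniformly. Here $\ell_\gamma$ is the hyperbolic length of $\gamma$, and $a$ is a filling curve.

\begin{unThm}[Theorem \ref{thm:teich}]
Let $f$ be a polynomial with rational coefficients in the functions $\cosh\ell_x$, $x\in\G$, and let $N>0$. There are closed curves $\gamma,\delta$ and a positive continuous function $h$ such that
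\[
\left|\frac{\ell_\gamma-\ell_\delta}{h}-f\right|\leq e^{-N\ell_a}\qquad\text{on all of }\cT .
\]
\end{unThm}

In particular, any two disjoint compact subsets of $\cT$ are separated by a single inequality $\ell_\gamma<\ell_\delta$.

For general groups we prove a rigidity theorem over real closed fields instead. Let $G$ be a noncompact, absolutely simple, adjoint group, and measure lengths with the fundamental weights. Every point of $\Xi(\G,G)^\RSp$ then has a ranking. We call two points \emph{compatible} if no pair of labelled curves is strictly ordered one way at the first point and the opposite way at the second.

\begin{unThm}[Theorem \ref{thm:dense}]
Let $\G$ be any finitely generated group. If two boundary points of $\Xi(\G,G)^\RSp$ are compatible and one of them is Zariski dense, then they differ by an automorphism of $G$.
\end{unThm}

The two representations are defined over unrelated fields, and a ranking only sees the multiplicative groups of these fields. The main task is to recover addition. We do this with cross-ratios close to $1$, since multiplying such numbers adds their deviations from $1$ to first order. We can arrange that these deviations encode arbitrary monomials in ratios of eigenvalues.

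\subsection{Relationship with earlier work and open questions}

Let $\beth$ be Jaeck's continuous surjection from $\Xi(\G,\PSL_2(\R))^\RSp$ onto Wolff's oriented Gromov equivariant compactification. Rankings supply the information that $\beth$ forgets.

\begin{unThm}[Theorem \ref{thm:beth}]
Two compatible boundary points with the same image under $\beth$ are equal, unless that image is an action on a line.
\end{unThm}

The exception is necessary (Example \ref{ex:line}). Such degenerate points can still be handled after adjoining finitely many fixed isometries to $\G$ (Corollary \ref{cor:framed}).

McShane and Parlier \cite{MP} proved that the order of the simple lengths determines an \emph{interior} point of the Teichm\"uller space of a closed surface; see \cite{PVX,TY} for variants. The proofs in \cite{MP,PVX} pass through the projective length spectrum, as does our Lemma \ref{lem:proximal}. At infinity this recovers only the point of Thurston's boundary. Boundary points of the spaces (A) have been characterized by positivity over real closed fields \cite{Fl}, see also \cite{FTWZ}, and those of (B) have been related to convex sets over such fields \cite{FP}. In these descriptions the field is part of the data.

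We borrow several ideas from marked length spectrum rigidity over $\R$. Recovering cross-ratios from lengths goes back to Otal \cite{Ot}, and expansions along powers of group elements are used in \cite{BCL}. The use of the Zariski closure of a product representation follows Dal'Bo and Kim \cite{DK}. Lemma \ref{lem:finite} is in the spirit of the theorem of Prasad and Rapinchuk that eigenvalues determine the trace field \cite{PR}.

We leave two questions open. Can limit rankings be characterized by a short list of axioms? Are the points of $\cT^\RSp$ already separated by integral linear inequalities between the lengths of \emph{simple} closed curves?

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and defines rankings at infinity. Section \ref{sec:teich} proves the uniform statement on Teichm\"uller space. It is not needed later, but it shows the mechanism in its simplest form. Section \ref{sec:rigidity} proves rigidity over real closed fields. Section \ref{sec:homeo} applies it to character varieties and proves the main theorem.

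\section{Real closed fields and length functions on character varieties}\label{sec:prelim}

In this section we collect the facts on the real spectrum that we need, and we extend rankings to boundary points. Semialgebraic sets and maps are always defined over the field $\Qr$ of real algebraic numbers. By \emph{transfer} we mean that a first-order statement with parameters in $\Qr$ holds over one real closed field if and only if it holds over all of them \cite[Proposition 5.2.3]{BCR}.

\subsection{Absolute values and proximal maps}

A \emph{valued real closed field} is a real closed field $\F$ with a non-trivial absolute value $|\cdot|\colon\F\to\R_{\geq0}$ such that $0\leq x\leq y$ implies $|x|\leq|y|$. The field $\R$ with its usual absolute value is allowed. The absolute value defines the order topology, and
\begin{equation}\label{eq:sign}
|x-y|<|y|\quad\Longrightarrow\quad \sgn x=\sgn y .
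\end{equation}
The \emph{modulus} of $z\in\overline\F=\F[\sqrt{-1}]$ is $\sqrt{z\bar z}\in\F$. Taking the absolute value of the modulus extends $|\cdot|$ to $\overline\F$.

For an endomorphism $A$ of a finite dimensional $\F$-vector space, let $\lambda(A)\in\F$ be the largest modulus of an eigenvalue. By transfer, $\lambda$ is continuous. We call $A$ \emph{proximal} if it has a simple eigenvalue $\mu(A)$ whose absolute value is strictly larger than that of every other eigenvalue. In this case $\mu(A)\in\F$, and $A^n/\mu(A)^n$ converges to the rank one spectral projector $\pi(A)$. By continuity of roots, the proximal maps form an open set on which $\pi$ is continuous.

\subsection{The real spectrum compactification}

Let $\mathbf G$ be a connected, absolutely simple, adjoint algebraic group over $\Qr$, of real rank $r\geq1$. Let $G$ be $\mathbf G(\R)$ or its identity component, and let $G_\F$ be its extension to a real closed field $\F$.

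For a finitely generated group $\G$, the space $\Xi=\Xi(\G,G)$ is a closed semialgebraic subset of a Euclidean space. The projection to $\Xi$ from the set of reductive representations is a semialgebraic quotient map \cite{RS,BIPP}. For a closed semialgebraic set $Y\subset\Xi$, we write $Y^\RSp$ for the set of \emph{closed} points of its real spectrum, and $\partial Y=Y^\RSp\setminus Y$.

\begin{Prop}[{\cite[Chapter 7]{BCR}, \cite{BIPP}}]\label{prop:rsp}
Let $Y\subset\Xi$ be closed and semialgebraic.
\begin{enumerate}
\item The space $Y^\RSp$ is compact and metrizable, and $Y$ is open and dense in it.
\item Every $\xi\in Y^\RSp$ is represented by a reductive $\rho\colon\G\to G_\F$ with $[\rho]\in Y(\F)$, where $\F$ is a valued real closed field. For $\xi\in Y$ one takes $\F=\R$. For $\xi\in\partial Y$ one takes the minimal field of $\rho$, whose absolute value is ultrametric.
\item Representations which become $G_\F$-conjugate over a common real closed extension $\F$ represent the same point.
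\item If $A\subset Y$ is semialgebraic and open (respectively closed), then the condition $[\rho]\in A(\F)$ defines an open (respectively closed) subset of $Y^\RSp$.
\end{enumerate}
\end{Prop}

A semialgebraic function $q$ on $Y$ thus has a value $q(\xi)\in\F$. We call $\xi$ \emph{Zariski dense} if $\rho(\G)$ is Zariski dense in $\mathbf G$.

\subsection{Lengths and rankings}

Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots and $\omega_1,\dots,\omega_r$ the fundamental weights. Then $\alpha_j=\sum_k n_{jk}\omega_k$ for an invertible rational matrix $(n_{jk})$. With $J$ the Jordan projection, set
\[
\ell_j(g)=\omega_j(J(g)),\qquad \Lambda_j(g)=e^{\ell_j(g)} .
\]
For $\PGL_n(\R)$ these are the functions of the introduction.

By Tits \cite{Ti}, see also \cite[Section 2]{Be97}, there are an integer $\kappa\geq1$ and irreducible representations $\tau_j\colon\mathbf G\to\SL(V_j)$ over $\Qr$ such that $\tau_j$ has highest restricted weight $\kappa\omega_j$, with multiplicity one. They satisfy
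\begin{equation}\label{eq:tits}
\lambda(\tau_j(g))=\Lambda_j(g)^\kappa,\qquad
\frac{\lambda(\tau_j(g))}{\lambda'(\tau_j(g))}=\prod_k\Lambda_k(g)^{n_{jk}},
\end{equation}
where $\lambda'$ is the second largest modulus of an eigenvalue, counted with multiplicity. The $\tau_j$ are faithful because $\mathbf G$ is simple and adjoint. The first identity shows that $\Lambda_j$ is continuous and semialgebraic. By transfer, \eqref{eq:tits} holds on $G_\F$.

Put $\cC=\G\times\{1,\dots,r\}$. Each $c=(\gamma,j)\in\cC$ gives a continuous semialgebraic function $\Lambda_c=e^{\ell_c}\colon[\rho]\mapsto\Lambda_j(\rho(\gamma))$ on $\Xi$, with values at least $1$. We call $\xi$ \emph{unbounded} if $|\Lambda_c(\xi)|>1$ for some $c$. An interior point is unbounded if and only if one of its lengths is nonzero. Boundary points are always unbounded, by the following result on translation lengths in the associated buildings.

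\begin{Thm}[{\cite[Theorem 1.2]{BIPP}}]\label{thm:bipp}
There is a finite set $\cC_0\subset\cC$ such that every $\xi\in\partial\Xi$ satisfies $|\Lambda_c(\xi)|>1$ for some $c\in\cC_0$.
\end{Thm}

\begin{Def}\label{def:ranking}
The \emph{ranking} of $\xi\in Y^\RSp$ is the relation
\[
{\prec_\xi}=\{(c,d)\in\cC\times\cC\mid\Lambda_c(\xi)<\Lambda_d(\xi)\}.
\]
Two points $\xi_1,\xi_2$ are \emph{compatible} if there are no $c,d$ with $c\prec_{\xi_1}d$ and $d\prec_{\xi_2}c$.

A \emph{limit ranking} is an element of the closure of $\{\prec_y\mid y\in Y\}$ in $\{0,1\}^{\cC\times\cC}$. We denote by $Y^\Rk$ the set of limit rankings that are minimal for inclusion, with the topology generated by the sets $\{{\prec}\mid c\prec d\}$.
\end{Def}

The definition of $Y^\Rk$ involves only the real lengths at points of $Y$.

\section{Length inequalities on Teichm\"uller space}\label{sec:teich}

We now show that any polynomial inequality on Teichm\"uller space can be imitated by comparing two closed geodesics. Let $\cT$ be the Teichm\"uller space of a closed orientable surface of genus at least two, with fundamental group $\G$. In this section $\ell_x$ denotes the hyperbolic length of $x\in\G$. Fix a filling curve $a\in\G$. The function $\ell_a$ is proper \cite{Bo}, so it is bounded below by a positive constant.

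\subsection{Matrix coefficients}

Lift one holonomy to $\SL_2(\R)$, and continue the lift over the simply connected space $\cT$. Then $\tr x=\pm2\cosh(\ell_x/2)$, with a sign depending only on $x$. Choose a basis in which $a=\mathrm{diag}(\mu,\mu^{-1})$ with $\mu^2=e^{\ell_a}$. The upper left entry of $x$ in this basis is
\[
m(x)=\frac{\tr(ax)-\mu^{-1}\tr x}{\mu-\mu^{-1}},
\]
which is a continuous semialgebraic function on $\cT$.

In a torsion-free cocompact Fuchsian group, two axes with a common endpoint coincide, and no element reverses an axis. Hence no element sends the attracting point of $a$ to its repelling point, so $m(x)$ vanishes nowhere. Fix $g\in\G$ not commuting with $a$. It fixes neither endpoint of the axis of $a$, so the product $b$ of its off-diagonal entries vanishes nowhere. Note that $b=m(g^2)-m(g)^2$. A direct computation using $\det w=1$ gives, for every $w\in\G$,
\begin{equation}\label{eq:cr2}
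B(w):=\frac{m(gwg)\,m(w)}{m(gw)\,m(wg)}=1+\frac{b}{m(gw)\,m(wg)} .
\end{equation}

Call a sequence of functions $\eta_n$ on $\cT$ \emph{negligible} if, for every $N$, the bound $|\eta_n|\leq e^{-N\ell_a}$ holds on $\cT$ for all large $n$. Such a sequence tends to zero uniformly. The symbol $\eta_n$ will denote various negligible sequences.

If $\varphi$ is continuous and semialgebraic on $\cT$, then $t\mapsto\max\{|\varphi|\mid\mu^2\leq t\}$ is semialgebraic, hence of polynomial growth \cite[Proposition 2.6.1]{BCR}. So $|\varphi|\leq e^{C\ell_a}$ for some $C$, and multiplication by $\varphi$ preserves negligible sequences.

\begin{Lem}\label{lem:asymp}
For $d\geq1$ and $x_0,\dots,x_d\in\G$,
\begin{align*}
m(x_0a^nx_1\cdots a^nx_d)&=\mu^{dn}\,m(x_0)\cdots m(x_d)\,(1+\eta_n),\\
\ell_{a^nx_1\cdots a^nx_d}&=dn\,\ell_a+\sum_{k=1}^d\log\big(m(x_k)^2\big)+\eta_n .
\end{align*}
\end{Lem}

\begin{proof}
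Let $\pi=(a-\mu^{-1})/(\mu-\mu^{-1})$, so that $a^n=\mu^n(\pi+\mu^{-2n}(1-\pi))$. After division by $\mu^{dn}$, the first left-hand side is a polynomial in $\mu^{-2n}$ with continuous semialgebraic coefficients. Its constant term $m(x_0)\cdots m(x_d)$ vanishes nowhere, and $\mu^{-2n}$ is negligible. This gives the first formula.

In the same way, $\tr(a^nx_1\cdots a^nx_d)=\mu^{dn}m(x_1)\cdots m(x_d)(1+\eta_n)$. The second formula follows, since $(\tr x)^2=e^{\ell_x}(1+e^{-\ell_x})^2$ and $e^{-\ell_x}\leq4/(\tr x)^2$.
\end{proof}

\begin{Lem}\label{lem:poly}
Let $f\in\Q[\cosh\ell_x\mid x\in\G]$. There is a positive continuous semialgebraic function $\varphi$ such that $\varphi f\in\Z[m(x)^{-2}\mid x\in\G]$.
\end{Lem}

\begin{proof}
Put $y=m(x)m(x^{-1})$. Since $\tr x=m(x)+m(x^{-1})$, we have
\[
2\cosh\ell_x+2=m(x)^2+m(x^{-1})^2+2y .
\]
Squaring the identity $m(xax^{-1})=(\mu-\mu^{-1})y+\mu^{-1}$ gives
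\[
2(1-\mu^{-2})\,y=m(xax^{-1})^2-(\mu^2-2+\mu^{-2})\,m(x)^2m(x^{-1})^2-\mu^{-2}.
\]
As $\mu=m(a)$, the function $f$ is a rational polynomial in the $m(x)^{\pm2}$ and in $(1-m(a)^{-2})^{-1}$. All denominators are positive, and we clear them.
\end{proof}

\subsection{Imitating a polynomial inequality}

\begin{Thm}\label{thm:teich}
For every $f\in\Q[\cosh\ell_x\mid x\in\G]$ and $N>0$, there are $\gamma,\delta\in\G$ and a positive continuous function $h$ such that $|(\ell_\gamma-\ell_\delta)/h-f|\leq e^{-N\ell_a}$ on $\cT$.
\end{Thm}

\begin{proof}
We may assume $f\neq0$. By Lemma \ref{lem:poly}, and since $m(1)=1$, there is $d\geq1$ such that
\[
\varphi f=\sum_{\mathbf x}p_{\mathbf x}\,m(x_1)^{-2}\cdots m(x_d)^{-2},
\]
a finite sum over tuples $\mathbf x\in\G^d$ with $p_{\mathbf x}\in\Z$. Put $w_n(\mathbf x)=a^nx_1a^n\cdots x_da^n$. By \eqref{eq:cr2} and Lemma \ref{lem:asymp}, the sequence $B(w_n(\mathbf x))-1$ is negligible, and for large $n$
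\[
\log B(w_n(\mathbf x))=\frac{b}{m(g)^2\mu^{2(d+1)n}}\big(m(x_1)^{-2}\cdots m(x_d)^{-2}+\eta_n\big).
\]
With $h_n=2b\varphi\,m(g)^{-2}\mu^{-2(d+1)n}$, summation gives
\begin{equation}\label{eq:sum}
\sum_{\mathbf x}2p_{\mathbf x}\log B(w_n(\mathbf x))=h_n\,(f+\eta_n).
\end{equation}
Fix a large $n$ for which $|\eta_n|\leq e^{-N\ell_a}/2$.

By the definition of $B$, the left-hand side of \eqref{eq:sum} has the form
\[
\sum_{k=1}^s\log\big(m(v_k)^2\big)-\sum_{k=1}^s\log\big(m(v'_k)^2\big),\qquad v_k,v'_k\in\G .
\]
Put $\gamma_M=a^Mv_1\cdots a^Mv_s$ and $\delta_M=a^Mv'_1\cdots a^Mv'_s$. By Lemma \ref{lem:asymp}, the function $\ell_{\gamma_M}-\ell_{\delta_M}$ differs from \eqref{eq:sum} by a sequence that is negligible in $M$. This remains true after division by the fixed, nowhere vanishing function $h_n$. So the required estimate holds with $h=h_n$ for large $M$.

Since $\cT$ is connected, $h_n$ has constant sign. If it is negative, exchange the two curves and take $h=-h_n$.
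\end{proof}

\begin{Cor}
If $A,A'\subset\cT$ are disjoint compact sets, there are closed curves $\gamma,\delta$ with $\ell_\gamma<\ell_\delta$ on $A$ and $\ell_\gamma>\ell_\delta$ on $A'$.
\end{Cor}

\begin{proof}
Lengths separate the points of $\cT$. By the Stone--Weierstrass theorem, there is $f$ as in Theorem \ref{thm:teich} with $f<-1$ on $A$ and $f>1$ on $A'$. Apply the theorem to $f$.
\end{proof}

\section{Rigidity of rankings over real closed fields}\label{sec:rigidity}

This section compares two linear representations, over different fields, whose spectral radii are never ordered in opposite ways. We construct an order preserving isomorphism between their trace fields.

For $i=1,2$, let $\F_i$ be a valued real closed field and $V_i$ an $\F_i$-vector space of finite dimension at least two. Let $\sigma_i\colon\G\to\SL(V_i)$ be a representation, and let $H_i$ be the Zariski closure of its image. We assume the following throughout the section.
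\begin{itemize}
\item[(H1)] The group $H_1$ is connected, absolutely simple and adjoint. The group $H_2$ is connected and reductive.
\item[(H2)] There is $a\in\G$ such that $\sigma_1(a)$ and $\sigma_2(a)$ are both proximal.
\item[(H3)] There are no $\gamma,\delta\in\G$ with $\lambda(\sigma_1(\gamma))<\lambda(\sigma_1(\delta))$ and $\lambda(\sigma_2(\gamma))>\lambda(\sigma_2(\delta))$.
\end{itemize}

\subsection{Two lemmas on algebraic groups}

Let $\K$ be an algebraically closed field of characteristic zero. We will apply the next two lemmas after embedding the fields $\F_i$ in $\K$ in various ways. Such extensions of scalars preserve Zariski density. The first lemma is a form of Goursat's lemma.

\begin{Lem}\label{lem:goursat}
Let $H,H'$ be connected linear algebraic groups over $\K$, with $H'$ simple and adjoint. Given Zariski dense homomorphisms from $\G$ to $H$ and to $H'$, the Zariski closure $D$ of $\G$ in $H\times H'$ is either $H\times H'$ or the graph of a surjective morphism $H\to H'$. In particular, $D$ is connected.
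\end{Lem}

\begin{proof}
Both projections of $D$ are surjective. Hence $D\cap(1\times H')$ is normal in $H'$, so it is $H'$ or trivial. In the first case $D=H\times H'$. In the second, $D\to H$ is an isomorphism.
\end{proof}

\begin{Lem}\label{lem:resultant}
Let $\psi,\psi'$ be algebraic representations of linear algebraic groups $H,H'$ over $\K$, with $H$ connected and semisimple. The pairs $(x,x')$ such that $\psi(x)$ and $\psi'(x')$ have a common eigenvalue different from $1$ are not Zariski dense in $H\times H'$.
\end{Lem}

\begin{proof}
Let $d$ be the multiplicity of the zero weight in $\psi$. The characteristic polynomial of $\psi(x)$ is $(T-1)^dp_x(T)$, where $p_x$ is monic with coefficients regular in $x$. The resultant of $p_x$ and the characteristic polynomial of $\psi'(x')$ vanishes at all the pairs in question. It does not vanish at $(x,1)$ when $x$ is a generic element of a maximal torus.
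\end{proof}

\subsection{Products of matrix coefficients}

Put
\[
\pi_i=\pi(\sigma_i(a)),\qquad m_i(x)=\tr(\pi_i\sigma_i(x))\in\F_i .
\]
Then $\pi_i\sigma_i(x)\pi_i=m_i(x)\pi_i$ and $m_i(1)=1$. Moreover $m_i(a)=\mu(\sigma_i(a))$, and $|m_i(a)|>1$ because $\det\sigma_i(a)=1$.

\begin{Lem}\label{lem:products}
Let $w_1,\dots,w_q\in\G$ satisfy $m_i(w_k)\neq0$ for all $i,k$. Let $p_1,\dots,p_q\in\Z$, and put $X_i=\prod_km_i(w_k)^{2p_k}$. Then
\[
\sgn(X_1-1)\,\sgn(X_2-1)\geq0 .
\]
\end{Lem}

\begin{proof}
Repeating elements and inserting the identity, write
\[
X_i=\frac{m_i(v_1)^2\cdots m_i(v_s)^2}{m_i(v'_1)^2\cdots m_i(v'_s)^2},
\]
with $s\geq1$ and with $v_k,v'_k$ independent of $i$. Put $\gamma_N=a^Nv_1\cdots a^Nv_s$ and $\delta_N=a^Nv'_1\cdots a^Nv'_s$. Then
\[
m_i(a)^{-Ns}\sigma_i(\gamma_N)\longrightarrow\pi_i\sigma_i(v_1)\cdots\pi_i\sigma_i(v_s).
\]
The limit has rank one and trace $m_i(v_1)\cdots m_i(v_s)$. The analogous statement holds for $\delta_N$. By continuity of the spectral radius,
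\[
\lambda(\sigma_i(\gamma_N))^2/\lambda(\sigma_i(\delta_N))^2\longrightarrow X_i .
\]
If $X_1-1$ and $X_2-1$ had opposite signs, the pair $\gamma_N,\delta_N$ would contradict (H3) for large $N$.
\end{proof}

\begin{Lem}\label{lem:gh}
There are $g,h\in\G$ such that, for $i=1,2$,
\[
m_i(g)\,m_i(h)\neq0\qquad\text{and}\qquad m_i(gh)\neq m_i(g)\,m_i(h).
\]
\end{Lem}

\begin{proof}
Embed $\F_1$ and $\F_2$ in a common algebraically closed field. The Zariski closure $D$ of $\G$ in $H_1\times H_2$ is connected by Lemma \ref{lem:goursat}, and the required conditions are Zariski open in the irreducible variety $D\times D$. Since $m_i(1)=1$, it suffices to show that neither $m_1$ nor $m_2$ is multiplicative on $\G$.

If $m_1$ were multiplicative, it would extend to a character of the simple group $H_1$. This is impossible since $m_1(a)\neq1$. So we can choose $g,h$ satisfying both conditions for $i=1$. Consider
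\[
s_n=m_1(a)^{-n}m_1(ga^nh)-m_1(g)m_1(h),\qquad n\in\Z .
\]
This is a matrix coefficient of $A^n$, where $A$ is the restriction of $\sigma_1(a)/m_1(a)$ to $\ker\pi_1$. All eigenvalues of $A$ have absolute value less than $1$. So the companion matrix $C$ of its characteristic polynomial, of degree $d$ say, satisfies $C^n\to0$. The vectors $\mathbf s_n=(s_n,\dots,s_{n+d-1})$ satisfy $\mathbf s_0=C^n\mathbf s_{-n}$, and $s_0\neq0$. Hence $s_{-n}$ is unbounded as $n\to+\infty$.

Suppose that $m_2$ is multiplicative. Then it vanishes nowhere. The elements
\[
X_i=\left(\frac{m_i(ga^{-n}h)\,m_i(a)^{n-1}}{m_i(g)\,m_i(h)}\right)^2
\]
satisfy $X_1>1$ for a suitable $n$, whereas $X_2=m_2(a)^{-2}<1$. This contradicts Lemma \ref{lem:products}.
\end{proof}

\subsection{Eigenvalues and traces}

Fix $g,h$ as in Lemma \ref{lem:gh}. Choose a neighborhood $\mathcal U_i$ of $\pi_i$ in $\mathrm{End}(V_i)$ such that
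\begin{equation}\label{eq:transverse}
\pi\pi'\neq0,\qquad\pi_i\sigma_i(g)\pi\neq0,\qquad\pi\sigma_i(h)\pi_i\neq0\qquad\text{for all }\pi,\pi'\in\mathcal U_i .
\end{equation}
Let $\Sigma$ be the set of $u\in\G$ such that, for $i=1,2$, the map $\sigma_i(u)$ is semisimple and proximal with $\pi(\sigma_i(u))\in\mathcal U_i$.

\begin{Lem}\label{lem:sigma}
Embed $\F_1,\F_2$ in an algebraically closed field $\K$. Let $\G\to D$ be a Zariski dense homomorphism to a connected linear algebraic group over $\K$, such that each $\sigma_i$ extends to a morphism $D\to H_i$. Then $\Sigma$ has Zariski dense image in $D$.
\end{Lem}

\begin{proof}
Define $\Sigma_0$ like $\Sigma$, but without requiring semisimplicity. Let $x\in\G$ satisfy $m_1(x)\neq0$ and $m_2(x)\neq0$. Such elements are Zariski dense in $D$. We have
\[
m_i(a)^{-2N}\sigma_i(a^Nxa^N)\longrightarrow m_i(x)\pi_i,
\]
so $a^Nxa^N\in\Sigma_0$ for all $N\geq N_0$. The Zariski closure of the semigroup $\{a^N\mid N\geq N_0\}$ in $D$ is a group, so it contains $1$. Hence $x$ lies in the closure of $\Sigma_0$, and $\Sigma_0$ is dense.

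The semisimple elements of the connected reductive group $H_i$ contain a nonempty open set, and $D\to H_i$ is surjective. As $D$ is irreducible, $\Sigma$ is dense too.
\end{proof}

In particular, $\Sigma$ is not empty. For $u\in\Sigma$, let $E_i(u)\subset\overline{\F}_i$ be the set of eigenvalues of
\[
\mu(\sigma_i(u))^{-2}\,{\textstyle\bigwedge^2}\sigma_i(u).
\]
Each element of $E_i(u)$ has absolute value in $(0,1)$, and is an eigenvalue of $u$ on $V_i^{\otimes2}\otimes(V_i^*)^{\otimes2}$. For $U\subset\Sigma$, put $E_i(U)=\prod_{u\in U}E_i(u)$. For $z\in E_i(U)$, let
\[
\fp(z)\subset\Z[T_U]:=\Z[T_u\mid u\in U]
\]
be the prime ideal of polynomials vanishing at $z$.

A \emph{trace polynomial} $t$ is an integral polynomial in variables indexed by $\G$. Its value $t_i\in\F_i$ is obtained by substituting, for the variable $\gamma$, the trace of $\Ad\sigma_i(\gamma)$ on the Lie algebra of $H_i$.

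\begin{Lem}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item[(a)] If $\dim H_2<\dim H_1$, there is a nonempty finite set $U\subset\Sigma$ such that $\fp(z)\neq\fp(z')$ for all $z\in E_1(U)$ and $z'\in E_2(U)$.
\item[(b)] Suppose that $H_2$ is absolutely simple and adjoint, and let $t$ be a trace polynomial. There is a nonempty finite set $U\subset\Sigma$ with the following property. For each $i$ and each $z\in E_i(U)$, there are $P,Q\in\Z[T_U]$ with $Q(z)\neq0$ such that
\[
P(z')=t_j\,Q(z')\quad\text{whenever }j\in\{1,2\},\ z'\in E_j(U),\ \fp(z')=\fp(z).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
In case (a) let $(i,j)=(1,2)$. In case (b) let $i,j\in\{1,2\}$ be arbitrary, possibly equal. For $U\subset\Sigma$, call a pair $(z,z')\in E_i(U)\times E_j(U)$ \emph{bad} if there are embeddings $\iota\colon\overline\F_i\to\K$ and $\iota'\colon\overline\F_j\to\K$ in an algebraically closed field such that $\iota(z)=\iota'(z')$ and, in case (b), $\iota(t_i)\neq\iota'(t_j)$.

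We claim that there is no bad pair for $U=\Sigma$. Suppose there is one, and let $D$ be the Zariski closure of $\G$ in $H_i\times H_j$, formed over $\K$ using $\iota$ and $\iota'$. Then $\Sigma$ is dense in $D$. For $i\neq j$ this follows from Lemmas \ref{lem:goursat} and \ref{lem:sigma}. For $i=j$, enlarge $\K$ so that it contains a copy of $\F_{3-i}$. The closure of $\G$ in $D\times H_{3-i}$ is connected by two applications of Lemma \ref{lem:goursat}. We apply Lemma \ref{lem:sigma} to it and project to $D$.

Every $u\in\Sigma$ has a common eigenvalue $\iota(z_u)=\iota'(z'_u)\neq1$ in two fixed representations of $H_i$ and $H_j$. So $D\neq H_i\times H_j$ by Lemma \ref{lem:resultant}, and $D$ is the graph of a surjection $H_j\to H_i$. In case (a) this contradicts the assumption on dimensions. In case (b) the surjection is an isomorphism. It then preserves adjoint traces, so $\iota(t_i)=\iota'(t_j)$, again a contradiction. This proves the claim.

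Next, some finite $U$ has no bad pair. Otherwise choose a bad pair, with its embeddings, for each finite $U$. Take an ultrafilter on the set of finite subsets of $\Sigma$ that contains $\{U\mid u\in U\}$ for each $u$. The indices $i,j$, and each coordinate of $z$ and $z'$, range over finite sets, so they are almost surely constant. The ultraproduct of the embeddings then gives a bad pair for $\Sigma$, contrary to the claim. Fix a finite $U$ with no bad pair. Enlarging $U$ preserves this property, so we may assume that it is nonempty.

If $\fp(z)=\fp(z')$, then $z\mapsto z'$ defines an isomorphism $\Q(z)\to\Q(z')$. Amalgamating $\overline\F_i$ and $\overline\F_j$ over it gives embeddings with $\iota(z)=\iota'(z')$. This proves (a).

In case (b), the pair $(z,z)$ is not bad. Hence $t_i$ is fixed by every automorphism of $\overline\F_i$ over $\Q(z)$, and so $t_i\in\Q(z)$. Write $t_i=P(z)/Q(z)$. If $\fp(z')=\fp(z)$, the embeddings just constructed satisfy $\iota(t_i)=\iota'(t_j)$, because $(z,z')$ is not bad. Therefore $P(z')=t_jQ(z')$.
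\end{proof}

\subsection{Cross-ratios and signs of polynomials}\label{sub:signs}

Fix a nonempty finite set $U=\{u_1,\dots,u_s\}\subset\Sigma$. For $k\in\N^s$, put $w(k)=u_1^{k_1}\cdots u_s^{k_s}$, and write $\mathbf 1=(1,\dots,1)$. We use multi-index notation. The following construction is made for $i=1$ and $i=2$ separately, and we omit the index $i$.

Consider the cross-ratio
\[
B(w)=\frac{m(gwh)\,m(w)}{m(gw)\,m(wh)} .
\]
Write $\pi=e\otimes f$ with $e\in V$ and $f\in V^*$, so that $m(x)=f(\sigma(x)e)$. The difference between the numerator and the denominator of $B(w)$ is
\[
\Delta(w)=\big\langle(f\circ\sigma(g))\wedge f,\ {\textstyle\bigwedge^2}\sigma(w)\,(\sigma(h)e\wedge e)\big\rangle .
\]
Put $\mu^k=\prod_l\mu(\sigma(u_l))^{k_l}$. Each $\sigma(u_l)$ is semisimple, so the spectral decompositions of the maps $\bigwedge^2\sigma(u_l)$ give
\[
\mu^{-2k}\Delta(w(k))=\sum_{z\in E(U)}C_z\,z^k,\qquad C_z\in\overline\F,\quad C_{\bar z}=\overline{C_z}.
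\]
For $k=0$ the left-hand side is $m(gh)-m(g)m(h)\neq0$, so some $C_z$ is nonzero. Let $R\in(0,1)$ be the maximum of $|z_1\cdots z_s|$ over those $z$ with $C_z\neq0$, and let $Z$ be the set of such $z$ attaining it. The set $Z$ is nonempty and stable under conjugation.

As all $k_l\to\infty$, the map $\mu^{-k}\sigma(w(k))$ converges to $\pi(\sigma(u_1))\cdots\pi(\sigma(u_s))$. A product of rank one maps is nonzero as soon as all products of consecutive factors are. Hence, by \eqref{eq:transverse}, the quantity $\mu^{-2k}m(gw(k))\,m(w(k)h)$ converges to some $C\in\F\setminus\{0\}$. For $P\in\Z[T_U]$ define
\[
S_n(P)=\frac1C\sum_{z\in Z}C_z\,z^{n\mathbf 1}P(z)\ \in\F .
\]
This is additive in $P$, and $|S_n(P)|=O(R^n)$. For fixed $k$ and $n\to\infty$, we obtain
\[
B(w(n\mathbf 1+k))=1+S_n(T^k)+o(R^n).
\]
In particular, the four values of $m$ in this cross-ratio are nonzero for large $n$. For $P=\sum_kp_kT^k$, multiplying these expansions gives
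\begin{equation}\label{eq:addition}
\prod_kB(w(n\mathbf 1+k))^{2p_k}=1+2S_n(P)+o(R^n).
\end{equation}

We now restore the index $i$. The terms of $S_{i,n}(P)$ may cancel for some values of $n$, so we fix a non-principal ultrafilter $\mathfrak u$ on $\N$ and put
\[
\|P\|_i=\lim_{\mathfrak u}\frac{|S_{i,n}(P)|}{R_i^n},\qquad
\varepsilon_i(P)=
\begin{cases}
\lim_{\mathfrak u}\sgn S_{i,n}(P)&\text{if }\|P\|_i>0,\\
0&\text{if }\|P\|_i=0 .
\end{cases}
\]

\begin{Prop}\label{prop:signs}
Let $P\in\Z[T_U]$.
\begin{enumerate}
\item If $P$ does not vanish identically on $Z_i$, then $\varepsilon_i(T^kP)\neq0$ for some $k\in\N^s$.
\item We have $\varepsilon_1(P)=\varepsilon_2(P)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $z\in Z_i$ with $P(z)\neq0$. Choose a polynomial $\sum_kb_kT^k$ over $\overline\F_i$ that equals $1$ at $z$ and $0$ on the rest of $Z_i$. Then
\[
\Big|\sum_kb_k\,S_{i,n}(T^kP)\Big|=|C_zP(z)/C|\,R_i^n ,
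\]
so some $\|T^kP\|_i$ is positive.

(2) If $\varepsilon_i(P)\neq0$, then by \eqref{eq:sign} it is, for $\mathfrak u$-almost every $n$, the sign of the left-hand side of \eqref{eq:addition} minus $1$. Lemma \ref{lem:products} therefore gives
\begin{equation}\label{eq:weak}
\varepsilon_1(P)\,\varepsilon_2(P)\geq0\qquad\text{for every }P\in\Z[T_U].
\end{equation}
It remains to exclude that exactly one of the two signs is zero. Suppose that $\varepsilon_1(P)=0\neq\varepsilon_2(P)$; the other case is symmetric.

All coordinates of the points of $Z_2$ have absolute value less than $1$. So for large $N$ we have $\|T^{N\mathbf 1+k}\|_2<\|P\|_2$ for all $k\in\N^s$. By (1), one of these monomials $Q=T^{N\mathbf 1+k}$ satisfies $\|Q\|_1>0=\|P\|_1$. Then \eqref{eq:sign} gives
\[
\varepsilon_1(P\pm Q)=\pm\varepsilon_1(Q)\neq0,\qquad\varepsilon_2(P\pm Q)=\varepsilon_2(P)\neq0 .
\]
One of $P+Q$ and $P-Q$ contradicts \eqref{eq:weak}.
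\end{proof}

\begin{Thm}\label{thm:rigidity}
Assume \textup{(H1)--(H3)}. Then $\dim H_2\geq\dim H_1$. If moreover $H_2$ is absolutely simple and adjoint, then there are a common real closed extension $\F$ of $\F_1$ and $\F_2$, and an isomorphism $\beta\colon H_1\to H_2$ over $\F$, such that $\sigma_2=\beta\circ\sigma_1$.
\end{Thm}

\begin{proof}
Let $U\subset\Sigma$ be nonempty and finite, and form $Z_1$ and $Z_2$ as above. Among the finitely many ideals $\fp(z)$ with $z\in Z_1\sqcup Z_2$, choose one that is minimal for inclusion, say $\fp=\fp(z_0)$ with $z_0\in Z_{i_0}$. Each of these ideals other than $\fp$ contains an element outside $\fp$. The product $A$ of such elements satisfies
\[
A(z_0)\neq0,\qquad A(z)=0\quad\text{for all }z\in Z_1\sqcup Z_2\text{ with }\fp(z)\neq\fp .
\]

Suppose that $\dim H_2<\dim H_1$, and take $U$ as in Lemma \ref{lem:finite}(a). Then $A$ vanishes on $Z_{3-i_0}$, so $\varepsilon_{3-i_0}(T^kA)=0$ for all $k$. Since $A(z_0)\neq0$, this contradicts Proposition \ref{prop:signs}.

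Now suppose that $H_2$ is absolutely simple and adjoint. Let $t$ be a trace polynomial. Take $U$ as in Lemma \ref{lem:finite}(b), and let $P,Q$ be the polynomials attached to $z_0$. Then $AP=t_iAQ$ on all of $Z_i$, for both values of $i$. Hence $S_{i,n}(T^kAP)=t_i\,S_{i,n}(T^kAQ)$, and so
\[
\varepsilon_i(T^kAP)=\sgn(t_i)\,\varepsilon_i(T^kAQ)\qquad\text{for }i=1,2\text{ and all }k .
\]
As $(AQ)(z_0)\neq0$, Proposition \ref{prop:signs} provides $k$ with $\varepsilon_1(T^kAQ)=\varepsilon_2(T^kAQ)\neq0$. It also shows that the left-hand sides agree. Thus $\sgn t_1=\sgn t_2$.

Since $t$ was arbitrary, $\tr\Ad\sigma_1(\gamma)\mapsto\tr\Ad\sigma_2(\gamma)$ defines an isomorphism between the ordered subfields generated by the adjoint traces. By quantifier elimination, real closed fields can be amalgamated over a common ordered subfield. Let $\F$ be such an amalgam of $\F_1$ and $\F_2$.

Over $\F$, the image of $\G$ in $H_1\times H_2$ satisfies the non-trivial equation $\tr\Ad x_1=\tr\Ad x_2$. By Lemma \ref{lem:goursat}, its Zariski closure is the graph of an isomorphism $\beta$. This graph is the closure of a set of $\F$-points, so $\beta$ is defined over $\F$.
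\end{proof}

\section{A homeomorphism between the two compactifications}\label{sec:homeo}

We return to the notation of Section \ref{sec:prelim}. We first apply Theorem \ref{thm:rigidity} to arbitrary character varieties, and then to the spaces (A) and (B), where no exceptional points remain.

\subsection{Zariski dense points}

\begin{Lem}\label{lem:proximal}
Let $\xi_1,\xi_2\in\Xi^\RSp$ be compatible unbounded points, represented by $\rho_1,\rho_2$. There is $j$ such that $\sigma_1=\tau_j\circ\rho_1$ and $\sigma_2=\tau_j\circ\rho_2$ satisfy \textup{(H2)} and \textup{(H3)}.
\end{Lem}

\begin{proof}
Condition (H3) holds for every $j$, by compatibility and \eqref{eq:tits}. Put $L_i(c)=\log|\Lambda_c(\xi_i)|\geq0$. For $c=(\gamma,j)$ and $p\geq1$, write $c^p=(\gamma^p,j)$, so that $L_i(c^p)=pL_i(c)$.

If $L_1(c)L_2(d)<L_1(d)L_2(c)$, there are positive integers $p,q$ with $pL_1(c)<qL_1(d)$ and $pL_2(c)>qL_2(d)$. Then $c^p\prec_{\xi_1}d^q$ and $d^q\prec_{\xi_2}c^p$, which is excluded. Hence the nonzero functions $L_1$ and $L_2$ are positive multiples of each other.

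Choose $a\in\G$ such that the vector $(L_1(a,k))_k$ is nonzero. As $(n_{jk})$ is invertible, there is $j$ with $\sum_kn_{jk}L_i(a,k)\neq0$ for $i=1$, and hence for $i=2$. By \eqref{eq:tits}, both $\tau_j(\rho_1(a))$ and $\tau_j(\rho_2(a))$ are proximal.
\end{proof}

The finite group $\mathrm{Out}(G)=\mathrm{Aut}(\mathbf G)(\R)/G$ has representatives defined over $\Qr$. It therefore acts semialgebraically on $\Xi$, and so it acts on $\Xi^\RSp$.

\begin{Thm}\label{thm:dense}
Let $\xi_1,\xi_2\in\Xi^\RSp$ be compatible unbounded points, represented by $\rho_1,\rho_2$, and assume that $\xi_1$ is Zariski dense. Over a common real closed extension $\F$, we have $\rho_2=\beta\circ\rho_1$ for some $\beta\in\mathrm{Aut}(\mathbf G)(\F)$. In particular, $\xi_2\in\mathrm{Out}(G)\cdot\xi_1$.
\end{Thm}

\begin{proof}
Take $\sigma_1,\sigma_2$ as in Lemma \ref{lem:proximal}. The Zariski closure $H$ of $\rho_2(\G)$ is reductive. On the finite index subgroup $\rho_2^{-1}(H^\circ)$, the representation $\rho_1$ is still Zariski dense, and (H1)--(H3) hold with $a$ replaced by a power. By Theorem \ref{thm:rigidity}, $\dim H\geq\dim\mathbf G$, so $H=\mathbf G$.

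The second part of Theorem \ref{thm:rigidity}, now applied to $\G$, gives $\beta$. By transfer, $\beta$ is the composition of one of the representatives of $\mathrm{Out}(G)$ with conjugation by an element of $G_\F$. The last assertion follows from Proposition \ref{prop:rsp}(3).
\end{proof}

Adjoining fixed elements to $\G$ removes both the density hypothesis and the finite ambiguity. Let $\G_0<G_{\Qr}$ be a finitely generated Zariski dense subgroup containing an element of nonzero length. Extend each $\rho\colon\G\to G_\F$ to a representation $\hat\rho$ of the free product $\G*\G_0$, using the inclusion on $\G_0$.

\begin{Cor}\label{cor:framed}
The map $\rho\mapsto[\hat\rho]$ embeds $\mathrm{Hom}(\G,G)$ as a closed semialgebraic subset of $\Xi(\G*\G_0,G)$. No two distinct points of its real spectrum compactification are compatible.
\end{Cor}

\begin{proof}
By Burnside's theorem, $\Ad\G_0$ spans the endomorphisms of the Lie algebra of $\mathbf G$. So the entries of $\Ad\rho(\gamma)$ are linear combinations of the functions $\tr\Ad\hat\rho(\gamma\gamma_0)$ with $\gamma_0\in\G_0$. Hence the map is injective and proper.

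All points of the compactification of the image are Zariski dense and unbounded. If two of them are compatible, Theorem \ref{thm:dense} gives $\hat\rho_2=\beta\circ\hat\rho_1$. Then $\beta$ fixes $\G_0$ pointwise, so $\beta$ is the identity.
\end{proof}

\subsection{The fibers of the map to the oriented compactification}

Let $G=\PSL_2(\R)$. We recall the definition of $\beth$ from \cite{Ja}. A boundary point $[\rho,\F]$ gives an action on the hyperbolic plane over $\F$, and hence on the associated $\R$-tree. Its image under $\beth$ is the minimal invariant subtree. The directions at each point carry the cyclic order induced by the orientation of the plane. The tree is taken up to scale and up to equivariant isometries preserving these cyclic orders. By the definition of Wolff's compactification \cite{Wo,Ja}, a tree in it that has a fixed end is a line.

\begin{Thm}\label{thm:beth}
Let $\xi_1,\xi_2\in\partial\Xi(\G,\PSL_2(\R))$ be compatible. If $\beth(\xi_1)=\beth(\xi_2)$ and this tree $T$ is not a line, then $\xi_1=\xi_2$.
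\end{Thm}

\begin{proof}
A proper infinite reductive subgroup of $\PGL_2$ normalizes a torus, which has finite index in it. If such a group contained $\rho_1(\G)$, then $\G$ would preserve the axis of a hyperbolic element, and $T$ would be a line. So $\xi_1$ is Zariski dense. By Theorem \ref{thm:dense}, either $\xi_2=\xi_1$, or $\xi_2$ is obtained from $\xi_1$ by conjugating with a reflection of the hyperbolic plane.

In the second case, the reflection induces an equivariant isometry between the two trees that reverses all cyclic orders. As $\beth(\xi_1)=\beth(\xi_2)$, we obtain an equivariant isometry of $T$ to itself reversing all cyclic orders. The action on $T$ is minimal, with no fixed end and no invariant line. So this isometry is the identity \cite[Theorem 3.7]{CM}. This is absurd, because $T$ has a branch point.
\end{proof}

\begin{Ex}\label{ex:line}
Let $\G=\Z^2$, and let $\F$ be the real closure of $\Q(x)$, with $x$ larger than every integer. For $b\in\{1,2\}$, send $(p,q)$ to the diagonal matrix with entries $(x^p(x+b)^q)^{\pm1}$. The elements $x^p(x+b)^q$ are ordered lexicographically by $(p+q,q)$, for either value of $b$. So the two boundary points have the same ranking, and they define the same action on a line. They are distinct, because $\Lambda_1(\rho(0,1))-\Lambda_1(\rho(1,0))=b$.
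\end{Ex}

\subsection{Hitchin components and convex projective structures}

From now on $G=\PGL_n(\R)$, and $Y$ is one of the spaces (A) and (B) of the introduction. We use the following known facts.
\begin{itemize}
\item In both cases $Y$ is a union of connected components of $\Xi$, so it is closed and semialgebraic. Its representations are faithful, and they send every non-trivial element to a proximal one. See \cite{La} for (A) and \cite{Be04,Be05} for (B).
\item In case (A), the Zariski closure of a representation is conjugate to one of the following: $\PGL_n$; the principal $\PGL_2$; $\mathrm{PSp}_n$, for $n$ even; the split $\mathrm{SO}_n$, for $n$ odd; the split $\mathrm G_2$, for $n=7$. This is a theorem of Guichard, proved in \cite[Corollary 1.5]{Sa}. These groups are connected, absolutely simple, adjoint and irreducible.
\item In case (B), a holonomy is Zariski dense unless it preserves an ellipsoid \cite{Be00,Be04}. By Mostow rigidity, at most one point of $Y$ is not Zariski dense.
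\end{itemize}

The statements on Zariski closures extend to $Y^\RSp$. Indeed, each condition $\rho(\gamma)\neq1$ transfers, so representations in $Y(\F)$ are faithful. An infinite subgroup of a connected absolutely simple group is Zariski dense if and only if its adjoint action spans the endomorphisms of the Lie algebra. This can be tested on words of bounded length, so it is a semialgebraic condition, and transfer applies.

Transfer also shows that, for $[\rho]\in Y(\F)$, the spectral radius of a lift of $\rho(\gamma)$ is the modulus of an eigenvalue lying in $\F$. Finally, all points of $Y^\RSp$ are unbounded.

\begin{Prop}\label{prop:separate}
Two compatible points of $Y^\RSp$ are equal.
\end{Prop}

\begin{proof}
Let $\xi_1,\xi_2$ be compatible. Suppose first that one of them, say $\xi_1$, is Zariski dense. The group $\mathrm{Out}(G)$ is trivial for $n=2$, and is generated by the contragredient for $n\geq3$. By Theorem \ref{thm:dense}, we only have to exclude that $n\geq3$ and $\xi_2$ is the contragredient of $\xi_1$.

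In that case, passing from $\xi_1$ to $\xi_2$ exchanges $\Lambda_{(\gamma,1)}$ and $\Lambda_{(\gamma^{-1},1)}$. Compatibility forces these two functions to agree at $\xi_1$, for every $\gamma$. So a lift of $\rho_1(\gamma)$ of determinant $\pm1$ has eigenvalues $\nu,\nu'\in\F_1$ with $\nu\nu'=\pm1$. Hence $\rho_1(\G)$ lies in the set of $[A]\in\PGL_n$ having two eigenvalues, possibly equal, with
\[
(\nu\nu')^{2n}=(\det A)^4 .
\]
For $n\geq3$ this is a proper Zariski closed subset, a contradiction.

Suppose now that neither point is Zariski dense. In case (B) there is at most one such point. In case (A), the Zariski closures $H_1,H_2$ are proper subgroups from Guichard's list. By Lemma \ref{lem:proximal} and Theorem \ref{thm:rigidity}, we have $\rho_2=\beta\circ\rho_1$ for an isomorphism $\beta\colon H_1\to H_2$ over a common real closed extension $\F$.

Isomorphic groups in the list are conjugate, and over $\overline\F$ the proper subgroups in the list have only inner automorphisms. So $\beta$ is conjugation by an element of $\PGL_n(\overline\F)$. This element is unique, because a connected irreducible subgroup has trivial centralizer in $\PGL_n$. It is therefore Galois invariant, and lies in $\PGL_n(\F)$. Hence $\xi_1=\xi_2$.
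\end{proof}

Take $\cC_0$ as in Theorem \ref{thm:bipp}, enlarged if necessary to contain some $(\gamma,1)$ with $\gamma\neq1$. Then $L=\sum_{c\in\cC_0}\ell_c$ is positive on $Y$.

\begin{Thm}\label{thm:main}
Let $Y$ be as in \textup{(A)} or \textup{(B)}.
\begin{enumerate}
\item The map $\xi\mapsto{\prec_\xi}$ is a homeomorphism $Y^\RSp\to Y^\Rk$. If the rankings of a sequence $y_k\in Y$ converge pointwise to $\prec$, then $y_k$ converges to the unique $\xi\in Y^\RSp$ with ${\prec_\xi}\subset{\prec}$.
\item The map $\Phi\colon Y\to\R^{\cC\times\cC}$ with coordinates
\[
\Phi_{c,d}=\sgn(\ell_c-\ell_d)\,|\ell_c-\ell_d|^{1/L}
\]
extends to a homeomorphism from $Y^\RSp$ onto the closure of $\Phi(Y)$.
\item If $A,A'\subset Y$ are disjoint closed semialgebraic sets, there is a finite set of pairs $(c,d)$ such that, for all $y\in A$ and $y'\in A'$, one of these pairs satisfies $\ell_c(y)<\ell_d(y)$ and $\ell_c(y')>\ell_d(y')$.
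\end{enumerate}
\end{Thm}

\begin{proof}
(1) By transfer, finitely many equalities and inequalities between the $\Lambda_c$ that hold at $\xi$ also hold at some point of $Y$. So each $\prec_\xi$ is a limit ranking.

Suppose that $\prec_{y_k}$ converges to $\prec$, and let $\xi$ be an accumulation point of $(y_k)$ in $Y^\RSp$. The sets $\{\Lambda_c<\Lambda_d\}$ are open by Proposition \ref{prop:rsp}(4), so ${\prec_\xi}\subset{\prec}$. The relation $\prec$ is asymmetric, so two points whose rankings it contains are compatible. By Proposition \ref{prop:separate}, $\xi$ is the only point with ${\prec_\xi}\subset{\prec}$. By compactness, $y_k\to\xi$.

Thus every limit ranking contains $\prec_\xi$ for exactly one $\xi$. It follows that the minimal limit rankings are precisely the $\prec_\xi$, and that $Y^\RSp\to Y^\Rk$ is a bijection. It is continuous, because the sets $\{\Lambda_c<\Lambda_d\}$ are open. By Proposition \ref{prop:separate}, two distinct points of $Y^\Rk$ have disjoint neighborhoods $\{c\prec d\}$ and $\{d\prec c\}$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.

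(2) Let $\xi\in\partial Y$. The function $e^L=\prod_{c\in\cC_0}\Lambda_c$ is semialgebraic, and $|e^L(\xi)|>1$ by Theorem \ref{thm:bipp}. In particular, $L(y)\to\infty$ as $y\in Y$ tends to $\xi$. Replace the ultrametric absolute value by a power of it so that $|e^L(\xi)|=e$. For every continuous semialgebraic $q\geq0$, we claim that
\begin{equation}\label{eq:rate}
\lim_{y\to\xi}q(y)^{1/L(y)}=|q(\xi)| .
\end{equation}
Indeed, if $s\in\Q$ and $|q(\xi)|<e^s$, then the open semialgebraic condition $q<e^{sL}$ holds at $\xi$, and hence near $\xi$. The same is true with the inequalities reversed.

Let $\theta=|\ell_c-\ell_d|$ and $q=\tanh(\theta/2)$. Then $e^\theta$ and $q$ are continuous and semialgebraic, and
\[
2q\leq\theta\leq(2+\theta)\,q .
\]
Applying \eqref{eq:rate} to $e^\theta$ shows that $\theta=O(L)$ near $\xi$, so $(2+\theta)^{1/L}\to1$. Applying it to $q$ then gives
\[
\lim_{y\to\xi}\Phi_{c,d}(y)=\sgn\big(\Lambda_c(\xi)-\Lambda_d(\xi)\big)\left|\frac{\Lambda_c(\xi)-\Lambda_d(\xi)}{\Lambda_c(\xi)+\Lambda_d(\xi)}\right| .
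\]
The map $\Phi$ is continuous on the dense set $Y$ and has a limit at every boundary point, so it extends continuously to $Y^\RSp$. The signs of the coordinates of $\Phi(\xi)$ determine $\prec_\xi$, so the extension is injective by (1). By compactness, it is a homeomorphism onto the closure of $\Phi(Y)$.

(3) By Proposition \ref{prop:rsp}(4) and transfer, the closures of $A$ and $A'$ in $Y^\RSp$ are disjoint. By Proposition \ref{prop:separate}, their product is covered by the open sets $\{\Lambda_c<\Lambda_d\}\times\{\Lambda_c>\Lambda_d\}$. This product is compact, so finitely many of these sets suffice.
\end{proof}

\end{document}
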